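# Optimal decay of nonsingular unitary representations of $p$-adic symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how slowly the matrix coefficients of a nonsingular unitary representation of $\mathrm{Sp}_{2n}$ over a $p$-adic field can decay. For $n\ne1,3,5$ every such representation is tempered on $\mathrm{Sp}_{2\lceil n/2\rceil}\times \mathrm{Sp}_{2\lfloor n/2\rfloor}$, and the resulting bound is optimal in every direction. In particular, the $L^{4+\varepsilon}$ estimate which Duke, Howe and Li proved when $n$ is a power of two holds for all these $n$. It fails for $n=3$ and $n=5$, where the critical exponents are $6$ and $5$.

## 1. Introduction

### 1.1. Nonsingular representations

Let $F$ be a finite extension of $\mathbb Q_p$, and write $\mathrm{Sp}_{2n}=\mathrm{Sp}_{2n}(F)$. The unipotent radical $N$ of the Siegel parabolic subgroup is abelian, and its characters are indexed by symmetric $n\times n$ matrices $T$. A unitary representation $\pi$ therefore has a spectral measure on the space of these matrices. We call $\pi$ **nonsingular** if the set $\det T=0$ has measure zero.

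Howe [H1] showed that the spectral measure of an irreducible $\pi$ is carried by matrices of a single rank. If this rank is less than $n$, then $\pi$ is called **singular**. The singular representations are theta lifts from smaller orthogonal groups [L1]. The nonsingular ones have no such description. They include all local components of all cusp forms [H2], [L2].

### 1.2. Matrix coefficients

Let $A^+$ be the set of diagonal elements $a=(a_1,\dots,a_n)$ with $|a_1|\ge\dots\ge|a_n|\ge1$. For $\lambda\in\mathbb R^n$ put $a^\lambda=\prod|a_i|^{\lambda_i}$. Let
$$\rho=(n,n-1,\dots,1),\qquad \mathbf e=(1,0,\dots,0).$$
Suppose that $\nu$ is dominant, that is, $\nu_1\ge\dots\ge\nu_n\ge0$. We say that $\pi$ is **$\nu$-bounded** if
$$|\langle\pi(a)v,w\rangle|\ll_{v,w,\varepsilon}a^{\nu-\rho+\varepsilon\rho}\qquad(a\in A^+)$$
for all smooth vectors $v,w$ and all $\varepsilon>0$. Every unitary representation is $\rho$-bounded. The $0$-bounded ones are the tempered ones [CHH].

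A representation is **strongly $L^r$** if the matrix coefficients of a dense set of vectors lie in $L^r$. Let $p_n$ be the infimum of the numbers $r$ such that every nonsingular unitary representation of $\mathrm{Sp}_{2n}$ is strongly $L^r$. The problem is to find $p_n$ and, more precisely, the best $\nu$.

### 1.3. Motivation

For $n=1$ nonsingularity only excludes invariant vectors, so $p_1=\infty$. Nontrivial bounds for cusp forms on $\mathrm{SL}_2$ need global arguments. Selberg's $3/16$ theorem, for example, is an $L^{4+\varepsilon}$ estimate.

In higher rank such bounds follow from nonsingularity alone. Building on [H1], Duke, Howe and Li [DHL] proved that $p_n\le6$ for all $n\ge2$, and that $p_n\le4$ when $n$ is a power of two. They deduced bounds for Hecke eigenvalues of Siegel cusp forms. The savings in the exponent are $n(n+1)/12$ and $n(n+1)/8$ respectively.

This left open whether the exponent $4$ is valid for the other $n$. For unramified components of cusp forms, one can now obtain such bounds from Arthur's classification [A]; see [JL]. That approach says nothing about arbitrary unitary representations. As far as we know, the local problem has remained open.

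### 1.4. Results

Define $\mu=\mu^{(n)}$ by
$$\mu_i=\Big\lfloor\frac{n+1-i}2\Big\rfloor .$$

**Theorem A.** *Let $n\ne1,3,5$. Every nonsingular unitary representation of $\mathrm{Sp}_{2n}$ is tempered on $\mathrm{Sp}_{2\lceil n/2\rceil}\times \mathrm{Sp}_{2\lfloor n/2\rfloor}$ and is $\mu$-bounded. There is a nonsingular irreducible unitary representation whose Langlands exponent equals $\mu$.*

The two excluded cases are true exceptions.

**Theorem B.** *Let $n=3$ or $5$. Every nonsingular unitary representation of $\mathrm{Sp}_{2n}$ is $(\mu+\mathbf e)$-bounded. For each $0<s<(n+1)/2$ there is a nonsingular irreducible unitary representation with Langlands exponent $s\mathbf e$.*

**Corollary C.** *We have*
$$p_3=6,\qquad p_5=5,\qquad p_n=4\ \ (n\text{ even}),\qquad p_n=4-\frac2n\ \ (n\ge7\text{ odd}).$$

The application made in [DHL] now takes the following form.

**Corollary D.** *Let $f$ be a Siegel cuspidal Hecke eigenform of degree $n\ge2$ and weight $k$. Let $p$ be a prime not dividing the level. Then its eigenvalue under $T(p)$ satisfies*
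$$|\lambda_f(p)|\le2^np^{\,nk/2-\tau_n}.$$
*Here $\tau_n=\frac12\lfloor(n+1)^2/4\rfloor$ for $n\ne3,5$, while $\tau_3=3/2$ and $\tau_5=4$.*

Thus $\tau_n\ge n(n+1)/8$ in every degree. For even $n$ the exponent is attained by Ikeda lifts [I]. Corollary D overlaps with the consequences of [A] mentioned above, but its proof is local.

### 1.5. A question

For even $n$ our proof of the upper bound in Theorem A also works over $\mathbb R$. For odd $n$ it uses the fact that a $p$-adic quadratic form in five or more variables is isotropic. We do not know the best exponents for $\mathrm{Sp}_{2n}(\mathbb R)$ when $n$ is odd.

### 1.6. The method

The starting point is due to Howe [H1]. By the uniqueness theorem of Stone and von Neumann, the restriction of $\pi$ to a smaller symplectic group splits into pieces $\omega_M\otimes\sigma_M$. Here $\omega_M$ is the Weil representation of a quadratic form $M$. Its matrix coefficients are explicit and do not depend on $\pi$. The factor $\sigma_M$ is again nonsingular, so one can argue by induction, as in [DHL].

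We let the induction run through metaplectic groups and use blocks of unequal sizes. This reduces everything to one number $\theta(\pi)\in[0,1]$. It measures how far from tempered the factors $\sigma_M$ with $\dim M=n-1$ are. For even $n$ these factors are genuine representations of the double cover of $\mathrm{SL}_2$. This forces $\theta(\pi)\le1/2$, which is enough.

For odd $n$ they are representations of $\mathrm{SL}_2$ itself, and they can be close to the trivial one. The main new step shows that they are tempered whenever $M$ is isotropic. It reduces to a statement about $\mathrm{Sp}_6$. We prove that statement by deforming a hypothetical counterexample until it violates the inductive bound. The exceptions $n=3,5$ come from the anisotropic forms of dimension $2$ and $4$.

The deformation technique is the one used in Tadić's work on unitary duals [T1], [T2]. The statement about $\mathrm{Sp}_6$ can presumably also be extracted from the classification in [T2], which we do not use.

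## 2. The setting

### 2.1. Metaplectic groups

Let $G_n$ be the metaplectic double cover of $\mathrm{Sp}_{2n}$. Let $K$ be the preimage of $\mathrm{Sp}_{2n}(\mathcal O_F)$. A representation has **type** $\iota\in\mathbb Z/2$ if the kernel of the covering acts by $(-1)^\iota$. Representations of $\mathrm{Sp}_{2n}$ have type $0$, and those of type $1$ are called genuine. The definitions of 1.1 and 1.2 extend to $G_n$.

We write $\lambda\le\nu$ if $\lambda_1+\dots+\lambda_k\le\nu_1+\dots+\nu_k$ for all $k$. In that case $a^\lambda\le a^\nu$ on $A^+$.

### 2.2. Uniform bounds

For dominant $\nu$ let $\varphi_\nu$ be the positive spherical function with parameter $\nu$. It satisfies
$$a^{\nu-\rho}\ll\varphi_\nu(a)\ll_\varepsilon a^{\nu-\rho+\varepsilon\rho}\qquad(a\in A^+).$$
For a $K$-type $\kappa$ of dimension $d_\kappa$, let $E_\kappa$ be the isotypic projection.

**Lemma 2.1.** *The following conditions are equivalent.*

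1. *$\pi$ is $\nu$-bounded.*
2. *There is a total set of vectors $v$ such that $|\langle\pi(g)v,v\rangle|\ll_{v,\varepsilon}\varphi_{\nu+\varepsilon\rho}(g)$ on $G_n$.*
3. *$\|E_\kappa\pi(g)E_{\kappa'}\|\le(d_\kappa d_{\kappa'})^2\varphi_\nu(g)$ for all $g,\kappa,\kappa'$.*

This is a variant of the main estimate of [CHH]; see also [Co]. We prove it in A.1. By condition 3, a direct sum or direct integral is $\nu$-bounded if and only if almost all of its members are.

A partition of the $n$ coordinates into sets of sizes $l$ and $l'$ gives commuting subgroups $G_l$ and $G_{l'}$. Suppose that $\pi$ is $\lambda$-bounded on $G_l$ and $\lambda'$-bounded on $G_{l'}$. The operators in condition 3 for the two subgroups commute, so
$$|\langle\pi(gg')v,w\rangle|\ll_{v,w}\varphi_\lambda(g)\,\varphi_{\lambda'}(g')\qquad(g\in G_l,\ g'\in G_{l'})\tag{2.1}$$
for smooth $v,w$. This use of commuting subgroups appears in [H1], [DHL] and [O].

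### 2.3. Jacquet modules

We write $\times$ and $\rtimes$ for normalized parabolic induction. We take normalized Jacquet modules along the parabolic subgroups *opposite* to the standard ones. With this convention the trivial representation has exponent $\rho$.

For a character $\chi$ of $F^\times$, or of its double cover, write $|\chi|=|\cdot|^{\operatorname{Re}\chi}$. We call $\chi$ an **initial character** of a representation if it occurs on $\mathrm{GL}_1$ in the Jacquet module for the Levi subgroup $\mathrm{GL}_1\times G_{n-1}$.

We use the following standard facts about an irreducible unitary $\pi$. See [Ca], [BW, Ch. XI], and [BJ] for covering groups.

* For large $|t|$, a smooth matrix coefficient at $(t,1,\dots,1)$ equals $|t|^{-n}$ times the corresponding coefficient of the Jacquet module, for a nondegenerate pairing. It is therefore a sum of terms $|t|^{-n}\chi(t)P(\log|t|)$, with $\chi$ initial and $P$ a polynomial.
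* The Langlands exponent $\nu(\pi)$ is the largest real exponent of the Jacquet modules, in the order $\le$. The representation is $\nu$-bounded if and only if $\nu(\pi)\le\nu$. It suffices to test this along the rays $(t,\dots,t,1,\dots,1)$.
* The infimum of the $r$ for which $\pi$ is strongly $L^r$ is $p(\nu(\pi))$, where
$$p(\nu)=\max_k\frac{2\sum_{i\le k}\rho_i}{\sum_{i\le k}(\rho_i-\nu_i)}.\tag{2.2}$$

Any $\nu$-bounded representation, irreducible or not, is strongly $L^r$ for $r>p(\nu)$.

### 2.4. Singular representations

For a quadratic form $M$ of even dimension, let $\chi_M$ be its discriminant character. Let $H$ be the hyperbolic plane. A binary form $M$ has $\chi_M=1$ exactly when $M\cong H$.

By [L1], a singular irreducible unitary representation of $\mathrm{Sp}_{2n}$ is the theta lift of an irreducible unitary representation of $\mathrm O(M)$. Here $\dim M$ is even and less than $n$. By Kudla's computation of Jacquet modules [K], the lift has the initial character $\chi_M|\cdot|^{n-\dim M/2}$. We need two consequences of these results.

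**(S1)** An irreducible unitary representation is nonsingular if all its initial characters satisfy $\operatorname{Re}\chi<(n+1)/2$.

**(S2)** Let $\pi$ be a nontrivial singular irreducible unitary representation of $\mathrm{Sp}_6$. Then $\dim M=2$. The cuspidal support of $\pi$ consists of $\chi_M|\cdot|^2$ and of members with real exponents in $\{0,\pm1\}$. If $M\cong H$, then $\pi$ is a constituent of $\eta\rtimes\mathbf 1_{\mathrm{Sp}_4}$ for a unitary character $\eta$.

For the last assertion, realize the Weil representation of $H$ on Schwartz functions on $F^6$. There $\mathrm{Sp}_6$ acts linearly and $\mathrm{SO}(H)=F^\times$ acts by scaling. The coinvariants for a unitary character $\eta$ of $F^\times$ form the representation $\eta^{\pm1}\rtimes\mathbf 1_{\mathrm{Sp}_4}$.

## 3. Matrix coefficients: the Weil factor

### 3.1. Uniqueness and factorization

Let $n=j+l$ with $j,l\ge1$. Consider the parabolic subgroup with Levi factor $\mathrm{GL}_j\times\mathrm{Sp}_{2l}$ and unipotent radical $U$. The centre $Z$ of $U$ is the subgroup of symmetric $j\times j$ matrices in $N$. The character of $N$ indexed by $T$ restricts to the character of $Z$ indexed by the upper left block of $T$.

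Let $M$ be a nondegenerate symmetric $j\times j$ matrix, with open $\mathrm{GL}_j$-orbit $[M]$. Let $\pi^{[M]}$ be the corresponding spectral subspace of $Z$. By Mackey theory, it is the space of square integrable sections over $[M]$ of a homogeneous Hilbert bundle.

The group $G_l\ltimes U$ acts on the fibre at $M$, and $Z$ acts there by the character indexed by $M$. By the Stone–von Neumann theorem this fibre is
$$\omega_M\otimes\sigma_M(\pi).$$
Here $\omega_M$ is the Heisenberg–Weil representation, and $\sigma_M(\pi)$ is a uniquely determined unitary representation of $G_l$.

In the Schrödinger model, $\omega_M$ acts on functions of a $j\times l$ matrix. For Schwartz functions $\phi,\phi'$ and $a\in A^+\subset G_l$, a change of variables gives
$$|\langle\omega_M(a)\phi,\phi'\rangle|\ll\prod_{i\le l}|a_i|^{-j/2}.\tag{3.1}$$

**Lemma 3.1** (cf. [H1]). *Let $\pi$ be nonsingular of type $\iota$.*

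1. *The restriction of $\pi$ to $G_l$ is a sum, over the orbits $[M]$, of multiples of $\omega_M\otimes\sigma_M(\pi)$.*
2. *The representation $\sigma_M(\pi)$ is nonsingular of type $\iota+j$.*
3. *If $M'$ is nondegenerate and $0<\dim M'<l$, then $\sigma_{M'}(\sigma_M(\pi))$ and $\sigma_{M\oplus M'}(\pi)$ agree up to multiplicity.*
4. *The operation $\sigma_M$ commutes with direct integrals.*

*Proof.* The spectral measure of $N$ is quasi-invariant under $\mathrm{GL}_n$ and is carried by open orbits. It is therefore absolutely continuous. So the upper left block is almost everywhere nondegenerate, and $\pi=\bigoplus\pi^{[M]}$. Since $\mathrm{GL}_j$ commutes with $G_l$, all fibres over $[M]$ give the same representation of $G_l$. This proves part 1.

Consider the point $B$ of the Schrödinger model and the spectral parameter $S$ of $\sigma_M(\pi)$. With the usual normalization of $B$, the group $N$ acts there with parameter
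$$T=\begin{pmatrix}M&B\\ B^t&S+B^tM^{-1}B\end{pmatrix}\cong M\oplus S .$$
Since $\omega_M$ has type $j$, part 2 follows.

Apply the same formula to the upper left block $T'$ of size $j+\dim M'$. The matrices $T'$ with first block in $[M]$ and Schur complement in $[M']$ form a nonempty open subset of $[M\oplus M']$. Over this subset, factoring in two steps exhibits the fibre as a multiple of $\omega_{T'}\otimes\sigma_{M'}(\sigma_M(\pi))$. Uniqueness of the factorization gives part 3. It also gives part 4. ∎

### 3.2. Smooth vectors

Let $v$ be a smooth vector of $\pi$. Its projection to $\pi^{[M]}$ is a section fixed by an open subgroup of $\mathrm{GL}_j$. It therefore has a well-defined value $\ell(v)$ in the fibre at $M$.

The map $\ell$ is equivariant under $G_l\ltimes U$. Its image is dense and consists of smooth vectors. The smooth form of the Stone–von Neumann theorem shows that the image is $\mathcal S\otimes\mathcal D$. Here $\mathcal S$ is the Schwartz space, and $\mathcal D$ is a dense $G_l$-stable space of smooth vectors of $\sigma_M(\pi)$.

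For a compact open set $\Omega$ of symmetric $j\times j$ matrices, let $P_\Omega$ be the spectral projection of $Z$. It is convolution with a compactly supported function on $Z$, so it preserves smoothness.

Given smooth $v,w$, let $\Omega$ be the orbit of $M$ under a small compact open subgroup of $\mathrm{GL}_j$ fixing them. Then for some $c>0$,
$$\langle\pi(g)P_\Omega v,w\rangle=c\,\big\langle(\omega_M\otimes\sigma_M(\pi))(g)\,\ell(v),\ell(w)\big\rangle\qquad(g\in G_l).\tag{3.2}$$

### 3.3. The invariant $\theta$

Let $\pi$ be a nonsingular representation of $G_n$ of type $\iota$. We say that it is **of the first kind** if $\iota\equiv n \pmod 2$, and **of the second kind** otherwise. By Lemma 3.1, the operations $\sigma_M$ preserve the kind.

Let $\theta(\pi)$ be the least $\theta\in[0,1]$ such that $\sigma_M(\pi)$ is $\theta$-bounded for all $M$ of dimension $n-1$. For $n=1$ this refers to $\pi$ itself. Part 3 of Lemma 3.1 gives
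$$\theta(\sigma_M(\pi))\le\theta(\pi)\tag{3.3}$$
for $M$ of any dimension.

The non-tempered irreducible genuine unitary representations of $G_1$ are the complementary series with exponent less than $1/2$ and the even Weil representations [W]. Hence
$$\theta(\pi)\le\tfrac12\quad\text{if $\pi$ is of the first kind.}\tag{3.4}$$

**Proposition 3.2.** *Let $\pi$ be nonsingular, and let $\theta(\pi)\le\theta\le1$. If $\pi$ is of the first kind, assume also that $\theta\ge1/2$.*

1. *The representation $\pi$ is $\big(\tfrac12\rho+(\theta-\tfrac12)\mathbf e\big)$-bounded.*
2. *If $n=j+l$ with $j,l\ge1$, then $\pi|_{G_l}$ is $\lambda$-bounded, where*
$$\lambda=\begin{cases}0,&j\ge l+1,\\ \max(0,\theta-\frac12)\,\mathbf e,&j=l,\\ \theta\,\mathbf e,&j=l-1,\\ (\theta+\frac12,\frac12,0,\dots,0),&j=l-2.\end{cases}$$
3. *If $n$ is odd, then $\pi$ is $(\mu+\theta\mathbf e)$-bounded.*

### 3.4. Proof of Proposition 3.2

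We use induction on $n$. The case $n=1$ is the definition of $\theta(\pi)$.

**3.4.1. Restriction to one block.** By (3.3), part 1 applies to each $\sigma_M(\pi)$. Combine it with (3.1), using the vectors $\phi\otimes u$ with $\phi$ and $u$ smooth. These form a total set. Their matrix coefficients on $G_l$ are $\ll a^{\lambda'-\rho+\varepsilon\rho}$ on $KaK$, where $\rho$ and $K$ now refer to $G_l$ and
$$\lambda'_i=\frac{l+1-i-j}2+\Big(\theta-\frac12\Big)\delta_{i1}.$$
In each of the four cases $\lambda'\le\lambda$, and $\lambda$ is dominant. Lemma 2.1 gives part 2.

It remains to assemble two blocks by means of (2.1). We say that the *decay* is $(d_i)$ if the smooth coefficients are $\ll\prod|a_i|^{-d_i+\varepsilon}$ on $A^+$. Part 1 follows if
$$d_1\ge\frac{n+1}2-\theta,\qquad d_i\ge\frac{n+1-i}2\quad(i\ge2).\tag{3.5}$$

**3.4.2. Odd $n$.** Put the odd coordinates in one block and the even coordinates in the other. The first block is $\theta\mathbf e$-bounded and the second is tempered. So the decay is
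$$d_i=\Big\lceil\frac{n+1-i}2\Big\rceil-\theta\,\delta_{i1}.$$
This is part 3, and it implies (3.5).

**3.4.3. Even $n\ge4$.** Use the blocks $\{1,2,4,6,\dots,n\}$ and $\{3,5,\dots,n-1\}$. The first has $j=l-2$, and the second is tempered. We obtain
$$d_1=\frac{n+1}2-\theta,\qquad d_2=\frac{n-1}2,\qquad d_i=\Big\lceil\frac{n+1-i}2\Big\rceil\quad(i\ge3).$$
Again (3.5) holds.

**3.4.4. The case $n=2$.** If $\theta\ge1/2$, two blocks of size one give $d_1=d_2=3/2-\theta$, which suffices.

Suppose that $\theta<1/2$. Then $\pi$ is of the second kind, hence genuine. By Lemmas 2.1 and 3.1 we may assume that it is irreducible. Both blocks are tempered, so the coefficients along $(t,t)$ are $\ll|t|^{-2+\varepsilon}$. By 2.3, it remains to show that every initial character satisfies $\operatorname{Re}\chi\le1/2+\theta$.

Let $a(t)$ be the diagonal element of the second block. Take $j=l=1$, so that $Z$ lies in the first block. Formulas (3.1) and (3.2) give
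$$\langle\pi(a(t))P_\Omega v,w\rangle\ll|t|^{-3/2+\theta+\varepsilon}\qquad(|t|\ge1)\tag{3.6}$$
for small $\Omega\subset F^\times$. By taking a finite partition, we get (3.6) for every compact open $\Omega\subset F^\times$.

The generalized $\chi$-eigenspace $V_\chi$ of the Jacquet module along $a(t)$ is a nonzero genuine representation of the first block. The conjugates of $Z$ generate that block, so $Z$ acts nontrivially on $V_\chi$. Hence $P_\Omega V_\chi\ne0$ for some compact open $\Omega\subset F^\times$.

The pairing in 2.3 is nondegenerate. So a nonzero term $|t|^{-2}\chi(t)P(\log|t|)$ occurs in one of the coefficients (3.6). This gives $\operatorname{Re}\chi\le1/2+\theta$. ∎

## 4. Matrix coefficients: the remaining factor

We now bound $\theta(\pi)$ for representations of the second kind.

### 4.1. Detecting a non-tempered factor

**Lemma 4.1.** *Let $\pi$ be a nonsingular irreducible unitary representation of $\mathrm{Sp}_6$, and let $M$ be a binary form. Let $\theta$ be the least number for which $\sigma=\sigma_M(\pi)$ is $\theta$-bounded. If $\theta>0$, then $\theta<1$ and $\chi_M|\cdot|^{1+\theta}$ is an initial character of $\pi$.*

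*Proof.* The representation $\sigma$ of $\mathrm{SL}_2$ is nonsingular, so it has no invariant vectors. It is therefore the sum of a tempered representation and an integral of complementary series $|\cdot|^x\rtimes1$ with $0<x<1$. The latter are spherical.

Let $u\in\mathcal D$ be $K$-fixed, and put $a(t)=\operatorname{diag}(t,t^{-1})$. Then
$$\langle\sigma(a(t))u,u\rangle=\int_{(0,1)}\varphi_x(a(t))\,dm_u(x)+O(|t|^{-1+\varepsilon})\tag{4.1}$$
for a finite positive measure $m_u$. When $m_u\ne0$, let $x_u$ be the supremum of its support. Since $\mathcal D$ is dense and $K$-stable, we have $\theta=\sup_ux_u$.

Let $\phi$ be the characteristic function of $\mathcal O_F^2$. For $|t|\ge1$, the coefficient $\langle\omega_M(a(t))\phi,\phi\rangle$ is a nonzero constant times $\chi_M(t)|t|^{-1}$. Apply (3.2) with $\ell(v)=\ell(w)=\phi\otimes u$. It shows that for large $|t|$ the left side of (4.1) is a finite sum of terms
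$$\chi_M(t)\chi(t)|t|^{-2}P(\log|t|),\qquad\chi\text{ an initial character of }\pi.\tag{4.2}$$

Let $\varpi$ be a uniformizer and $q=|\varpi|^{-1}$. The series
$$\sum_{k\ge0}z^k\int\varphi_x(a(\varpi^{-k}))\,dm_u(x)$$
has positive coefficients and radius of convergence $q^{1-x_u}$. By Pringsheim's theorem it is singular at $z=q^{1-x_u}$. The error term in (4.1) contributes a function holomorphic in $|z|<q$. Since (4.1) depends only on $|t|$, the character $|\cdot|^{x_u-1}$ must occur in (4.2).

Thus $\chi_M|\cdot|^{1+x_u}$ is initial. The coefficient (4.1) tends to zero by dominated convergence, so $x_u<1$. There are only finitely many initial characters, so the supremum $\theta$ is attained. ∎

Together with part 3 of Proposition 3.2, this gives the following bound.

**Corollary 4.2.** *Let $\pi$ be a nonsingular irreducible unitary representation of $\mathrm{Sp}_6$, and put $\theta=\theta(\pi)$. Then $\theta<1$, and all real exponents of $\pi$ are $\le(1+\theta,1,0)$. If $\theta>0$, then $1+\theta$ is the real part of an initial character.*

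### 4.2. Isotropic forms

The following statement is proved in Section 5.

**Proposition 4.3.** *No irreducible unitary representation of $\mathrm{Sp}_6$ has an initial character $|\cdot|^s$ with $1<s<2$.*

**Corollary 4.4.** *Let $\pi$ be a nonsingular representation of $G_n$ of the second kind. If $M$ is isotropic of dimension $n-1$, then $\sigma_M(\pi)$ is tempered. In particular, $\theta(\pi)=0$ for $n\ge6$.*

*Proof.* Write $M=M_1\oplus H$. Then $\pi'=\sigma_{M_1}(\pi)$ is a nonsingular representation of $G_3$ of the second kind. (If $M_1=0$, take $\pi'=\pi$.) So $\pi'$ is a representation of $\mathrm{Sp}_6$, and almost all of its irreducible components are nonsingular.

Since $\chi_H=1$, Lemma 4.1 and Proposition 4.3 show that $\sigma_H$ of each such component is tempered. Parts 3 and 4 of Lemma 3.1 give the first assertion. The second holds because every form of dimension at least five is isotropic. ∎

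### 4.3. Proof of Theorem A

If $n$ is even, then $\pi$ is of the first kind. By (3.4) we may take $\theta=1/2$ in Proposition 3.2. If $n\ge7$ is odd, then $\pi$ is of the second kind. By Corollary 4.4 we may take $\theta=0$.

In both cases part 2 of Proposition 3.2 shows that $\pi$ is tempered on the blocks of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. By (2.1) and [CHH], it is tempered on their product. Take the blocks to be the odd and the even coordinates. Then (2.1) gives the decay $\lceil(n+1-i)/2\rceil=\rho_i-\mu_i$. So $\pi$ is $\mu$-bounded.

For optimality, consider $|\det|^s\rtimes1$, induced from the Siegel parabolic subgroup. If $n$ is odd, take $s=0$. This representation is unitary. If $n$ is even, the family is irreducible for $|s|<1/2$ by [KR]. So all its constituents at $s=1/2$ are unitary, and we take this value.

In both cases the spherical constituent has Langlands exponent $\mu$. It is nonsingular by (S1). ∎

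### 4.4. Proof of Theorem B

The upper bound is part 3 of Proposition 3.2 with $\theta=1$.

The examples are familiar complementary series. Let $V$ be an anisotropic quadratic space of dimension $n-1\in\{2,4\}$. The sign character of $\mathrm O(V)$ first occurs in the theta correspondence with $\mathrm{Sp}_{2n-2}$ [R]. Its lift $\sigma$ to that group is supercuspidal. Its lift to $\mathrm{Sp}_{2n}$ has the irreducible Jacquet module $\chi_V|\cdot|^{(n+1)/2}\otimes\sigma$; see [K] and [MVW, Ch. 3].

Hence $\chi_V|\cdot|^s\rtimes\sigma$ is reducible at $s=(n+1)/2$. By [S], this is its only point of reducibility with $s\ge0$. The representation is therefore irreducible and unitary for $0\le s<(n+1)/2$. Its Langlands exponent is $s\mathbf e$, and it is nonsingular by (S1). ∎

### 4.5. Proof of the corollaries

Put $R_k=\rho_1+\dots+\rho_k=k(2n+1-k)/2$. We evaluate (2.2).

* For even $n$ we have $\mu\le\rho/2$, with equality in the first coordinate. So $p(\mu)=4$.
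* For odd $n$ we have $p(\mu)=\max_k4R_k/(R_k+\lceil k/2\rceil)$. The maximum is at $k=2$ and equals $4-2/n$.
* For $n=3,5$ we have $p(\mu+\mathbf e)=4n/(n-1)$, attained at $k=1$. This is also the limit of $p(s\mathbf e)=2n/(n-s)$ as $s\to(n+1)/2$.

This proves Corollary C.

For Corollary D, let $\alpha_0,\dots,\alpha_n$ be the Satake parameters of $f$ at $p$. They satisfy
$$\lambda_f(p)=\alpha_0\prod_{i\ge1}(1+\alpha_i),\qquad|\alpha_0^2\alpha_1\cdots\alpha_n|=p^{nk-n(n+1)/2}.$$
The associated spherical representation of $\mathrm{Sp}_{2n}(\mathbb Q_p)$ is unitary, and it is nonsingular [H2], [L2]. The numbers $\big|\log_p|\alpha_i|\big|$ are the coordinates of its Langlands exponent $\nu$. Hence
$$|\lambda_f(p)|\le2^np^{\,nk/2-n(n+1)/4+\frac12\sum\nu_i}.$$
Theorem A gives $\sum\nu_i\le\lfloor n^2/4\rfloor$. For $n=3,5$, Theorem B gives this bound plus one. ∎

## 5. Deformations of representations of $\mathrm{Sp}_6$

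In this section we prove Proposition 4.3.

### 5.1. Facts about induction

Let $\mathcal L=\{|\cdot|^x:x\in\frac12+\mathbb Z\}$. Let $\xi$ be a unitary supercuspidal representation of a general linear group, and let $\sigma$ be a supercuspidal representation of a symplectic group. If $\xi|\det|^x\rtimes\sigma$ is reducible and $x$ is real, then $2x\in\mathbb Z$. If $\xi$ is the trivial character of $\mathrm{GL}_1$, then $x\in\mathbb Z$. See [A], [Mo].

The decomposition of representations according to cuspidal lines [J], [T1] then gives (D1) and (D2) below. Statement (D3) is the usual construction of complementary series and their ends; see [Mi], [T2].

**(D1)** Every irreducible representation of a symplectic group can be written uniquely as
$$\tau_1\times\dots\times\tau_k\rtimes\pi_0.\tag{5.1}$$
Here the factors are irreducible, and there are numbers $0<x_1<\dots<x_k<\frac12$ such that the cuspidal support of $\tau_i$ has real exponents in $x_i+\mathbb Z$. The cuspidal support of $\pi_0$ has real exponents in $\frac12\mathbb Z$. Conversely, every such product is irreducible.

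**(D2)** If $\chi\in\mathcal L$ and the cuspidal support of an irreducible $\pi_0$ avoids $\mathcal L$, then $\chi\rtimes\pi_0$ is irreducible.

**(D3)** Consider a connected family of irreducible Hermitian induced representations, obtained by real twists of the inducing data. If one member is unitary, then all are. In that case all constituents at a limit point of the family are unitary.

By uniqueness, (5.1) is Hermitian exactly when $\bar\tau_i\cong\tau_i$ for all $i$ and $\pi_0$ is Hermitian. Real twists preserve these conditions. So in a unitary representation we may move $(x_1,\dots,x_k)$ freely within its open simplex, and then pass to the boundary. By the geometric lemma, the characters in the Jacquet modules move continuously.

### 5.2. Words

A **word** of a representation of $\mathrm{Sp}_6$ of finite length is a triple of characters occurring in its Jacquet module for the diagonal torus. Two characters are **linked** if their ratio is $|\cdot|^{\pm1}$.

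The reducibility criteria for $\mathrm{GL}_2$ and $\mathrm{SL}_2$ show that the following moves take words to words and preserve multiplicities.

* Exchange two adjacent entries which are not linked.
* Invert the last entry, provided that it is not $|\cdot|^{\pm1}$.

### 5.3. The range $3/2<s<2$

Suppose that $\pi$ is irreducible and unitary with initial character $|\cdot|^{2-x}$, where $0<x<1/2$. Write $\pi$ in the form (5.1). Then $x$ is one of the $x_i$.

Let $\pi_t$ be the induced representation obtained by replacing every $x_i$ by $tx_i$. For $0<t\le1$ it is irreducible and unitary. All constituents of the limit $I$ at $t=0$ are unitary. One of them, say $\Pi$, has the initial character $|\cdot|^2$.

By Corollary 4.2, $\Pi$ is singular. It is not trivial, since the only initial character of the trivial representation is $|\cdot|^3$. By (S2) we must have $\chi_M=1$. So $\Pi$ is a constituent of $\eta\rtimes\mathbf 1_{\mathrm{Sp}_4}$, whose words are
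$$(\eta^{\pm1},|\cdot|^2,|\cdot|),\qquad(|\cdot|^2,\eta^{\pm1},|\cdot|),\qquad(|\cdot|^2,|\cdot|,\eta^{\pm1}).\tag{5.2}$$

**Claim.** *No word of $I$ has real part $(1,2,0)$, $(0,1,2)$ or $(2,0,-1)$.*

Indeed, every singular constituent of $I$ has the same cuspidal support as $\Pi$. By (S2), its words are among (5.2). For a nonsingular constituent, Corollary 4.2 says that the three partial sums of any exponent are strictly less than $2,3,3$. This also excludes the three vectors, and proves the claim.

Now $\Pi$ has a word beginning with $|\cdot|^2$. Hence $\pi_t$ has a word $(\alpha,\beta,\gamma)$ or $(\alpha,\gamma,\beta)$, where
$$\alpha=|\cdot|^{2-tx},\qquad\beta=|\cdot|^{1+ct},\qquad\gamma=\eta^{\pm1}|\cdot|^{c't}$$
for some real $c,c'$. Take $t>0$ small. There are two cases.

*Case $c\ne-x$.* Then $\alpha$ is linked neither to $\beta$ nor to $\gamma$. Moving it to the right gives the word $(\beta,\alpha,\gamma)$ or $(\gamma,\beta,\alpha)$.

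*Case $c=-x$.* At most one of $\gamma,\gamma^{-1}$ is linked to $\beta$. So, after inverting $\gamma$ if necessary, we can pass from $(\alpha,\beta,\gamma)$ to $(\alpha,\gamma,\beta)$. Since $\beta\ne|\cdot|^{\pm1}$, we then obtain the word $(\alpha,\gamma,\beta^{-1})$.

In both cases, letting $t\to0$ contradicts the claim.

### 5.4. The range $1<s\le3/2$

Suppose that $\pi$ is irreducible and unitary with initial character $|\cdot|^s$ in this range. This time we let all the $x_i$ tend to $1/2$. A suitable constituent $\Pi$ of the limit is unitary and has the initial character $|\cdot|^{3/2}$. All real exponents in its cuspidal support lie in $\frac12\mathbb Z$.

We will show that $\Pi$ can be deformed further, into the range already excluded.

By (S2), $\Pi$ is nonsingular. Corollary 4.2 gives $\theta(\Pi)\le1/2$, so $\nu(\Pi)\le(3/2,1,0)$. The given initial character forces $\nu_1(\Pi)=3/2$. Thus $\Pi$ is the Langlands quotient of $\chi\rtimes\pi'$, where $\operatorname{Re}\chi=3/2$. Here $\pi'$ is an irreducible Hermitian representation of $\mathrm{Sp}_4$ whose Langlands exponents have sum at most $1$.

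The discrete series of $\mathrm{Sp}_2$ and $\mathrm{Sp}_4$ have cuspidal support outside $\mathcal L$. Moreover $\mathrm{St}_2\rtimes1$ is irreducible, where $\mathrm{St}_m$ is the Steinberg representation of $\mathrm{GL}_m$. See [ST] for both facts. So there are four possibilities for $\pi'$. In the table, $\pi_0$ is irreducible with cuspidal support outside $\mathcal L$. In the last two rows it is the trivial representation of $\mathrm{Sp}_0$.

| Case | $\pi'$ | $\tau$ |
|---|---|---|
| (i) | $\pi_0$ | $\lvert\cdot\rvert^{3/2}$ |
| (ii) | $\lvert\cdot\rvert^{1/2}\rtimes\pi_0$ | $\lvert\det\rvert$ on $\mathrm{GL}_2$ |
| (iii) | the Langlands quotient of $\lvert\cdot\rvert^{1/2}\times\lvert\cdot\rvert^{1/2}\rtimes1$ | $\lvert\det\rvert^{1/2}$ on $\mathrm{GL}_3$ |
| (iv) | $\mathrm{St}_2\rtimes1$ | the Langlands quotient of $\lvert\cdot\rvert^{3/2}\times\mathrm{St}_2$ |

In no case does the cuspidal support of $\pi'$ contain $|\cdot|^{\pm3/2}$. Hence $\chi=|\cdot|^{3/2}$.

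**Lemma 5.1.** *In each of the four cases, $\Pi\cong\tau\rtimes\pi_0$.*

This is checked in A.2. Now consider the family $\tau|\det|^t\rtimes\pi_0$ for $0\le t<1/2$.

It is irreducible at $t=0$ by the lemma, and for $t>0$ by (D1). It is Hermitian, because $\bar\tau\cong\tau$ and because $\pi_0$ is Hermitian along with $\pi'$. By (D3) it is unitary. But it has the initial character $|\cdot|^{3/2+t}$, contrary to 5.3.

This completes the proof of Proposition 4.3. ∎

## Appendix A

### A.1. Proof of Lemma 2.1

Smooth vectors are $K$-finite. So condition 1 implies condition 2, by the lower bound for $\varphi_\nu$. Condition 3 implies condition 1, by the upper bound.

Assume condition 2. Put $\varphi=\varphi_{\nu+\varepsilon\rho}$ and $D=(d_\kappa d_{\kappa'})^2$. The operator $X=E_\kappa\pi(g)E_{\kappa'}$ is integration against a measure on $G_n$. This measure is bounded in absolute value by $D\,m_K*\delta_g*m_K$, where $m_K$ is the Haar probability measure of $K$.

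The spherical function satisfies
$$\int_K\varphi(xky)\,dk=\varphi(x)\varphi(y),\qquad\varphi(g^{-1})=\varphi(g).$$
Hence, for $v$ in the given total set and all $m\ge1$,
$$\langle(X^*X)^mv,v\rangle\le C_{v,\varepsilon}\,\big(D\varphi(g)\big)^{2m}.$$
So the spectral measure of $v$ for $X^*X$ is supported in $[0,D^2\varphi(g)^2]$. Since the set of such $v$ is total, $\|X\|\le D\varphi(g)$. Letting $\varepsilon\to0$ gives condition 3. ∎

### A.2. Proof of Lemma 5.1

Write $a,b,\bar a,\bar b$ for the characters $|\cdot|^{3/2},|\cdot|^{1/2},|\cdot|^{-3/2},|\cdot|^{-1/2}$. The linked pairs among them are $\{a,b\}$, $\{b,\bar b\}$ and $\{\bar b,\bar a\}$.

*Case (i).* This is (D2).

*Case (ii).* The representation $a\times b\rtimes\pi_0$ is composed of $\tau\rtimes\pi_0$ and $\mathrm{St}_2|\det|\rtimes\pi_0$. The second does not have the initial character $a$. So $\Pi$ is a constituent of the first.

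Every constituent of $\tau\rtimes\pi_0$ has a Jacquet term $\chi_1\otimes\chi_2\otimes\pi_0$ with $\chi_1,\chi_2\in\mathcal L$. Indeed, the entries in $\mathcal L$ can be moved in front of any other entry. By the geometric lemma, the possible pairs are
$$ab,\qquad a\bar b,\qquad\bar ba,\qquad\bar b\bar a,$$
each with multiplicity one. Consecutive pairs differ by a move of 5.2, where inversion is justified by (D2). So all four belong to one constituent, and $\tau\rtimes\pi_0$ is irreducible.

*Case (iii).* Here $\Pi$ is spherical and has the same Satake parameter as $\tau\rtimes1$. The latter is irreducible by [KR], since for odd $n$ the real points of reducibility of $|\det|^s\rtimes1$ are integers.

*Case (iv).* The representation $a\times\mathrm{St}_2\rtimes1$ is composed of $\tau\rtimes1$ and $\mathrm{St}_3|\det|^{1/2}\rtimes1$. The second does not have the initial character $a$. So $\Pi$ is a constituent of the first.

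The Jacquet module of $\tau$ for the diagonal torus has dimension two. Hence $\tau\rtimes1$ has $16$ words, counted with multiplicity. We show that $\Pi$ has all of them.

The Jacquet module of $\Pi$ contains $a\otimes\pi'$. This gives the words $a\bar bb$ and $a\bar b\bar b$, each twice. The moves of 5.2 then give
$$\bar bab,\qquad\bar ba\bar b,\qquad\bar b\bar ba,\qquad\bar b\bar b\bar a,$$
again each twice. This accounts for twelve words.

The only irreducible representation of $\mathrm{GL}_3$ with the word $\bar b\bar b\bar a$ is $\bar b\times|\det|^{-1}$. It also has the word $\bar b\bar a\bar b$, so $\Pi$ has this word too. The moves now give the four words
$$\bar b\bar a\bar b,\qquad\bar b\bar ab,\qquad\bar bb\bar a,\qquad\bar bba .$$
This makes sixteen, and so $\Pi=\tau\rtimes1$. ∎
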